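# Fuzzy Phases of Photonic Condensates as Exact Mixtures of Sharp Phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** A condensate of a few photons has no sharp thresholds, and its phases have been assigned by clustering or by threshold rules without a guarantee of convergence. Here, we study this problem in the multimode rate equations of a dye-filled microcavity. We prove that the membership entropy of fuzzy c-means does not vanish in the thermodynamic limit. We replace clustering by an identity: the linear response of a condensate of any size is a weighted sum of the responses of sharp phases. The entropy of the resulting memberships, averaged over cavity losses, vanishes as $\sqrt\beta$, where $\beta$ measures spontaneous emission into a mode. We find its leading term for arbitrary pump profiles, hole burning and reabsorption, and an optimal bound at every size in two standard regimes. An unsupervised rule that uses only occupation numbers recovers the phase diagram with an error of the optimal order $\sqrt\beta$.

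---

Phases of matter are defined in an infinite system but always observed in a finite one. The difference is rarely as large as in dye-filled microcavities, where photons undergo Bose-Einstein condensation [1] and the threshold can be brought below ten photons [2]. Competition for molecular excitations then produces thermal, condensed, lasing and multimode regimes [3–5], separated by broad crossovers. A useful definition of phase in such a system should apply at any size and should reduce to the usual one as the system grows.

For large cavities, the phases are labeled by the set of macroscopically occupied modes and follow from gain clamping [5–7]. For small ones, the $\sqrt\beta$ rounding of a single-mode threshold is well known [8], and Walker *et al.* proposed calling a mode condensed when its occupation exceeds the square root of the total photon number [2]. Rodrigues *et al.* [9] introduced fuzzy phases. They applied the fuzzy c-means algorithm [10] to relative occupations, obtained a probability of membership in each phase, and argued from simulations that the membership entropy vanishes away from transitions in the thermodynamic limit. Unsupervised phase detection has since gained optimal predictors [11], Fisher-information estimators [12] and learned representations [13]. To our knowledge, none of this work derives the memberships of a finite condensate from its equations of motion or bounds the error of its learned phase diagram.

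Here, we do both. We first show that clustering does not have the expected limit. We then construct memberships that do, determine how fast they sharpen, and show how to learn them. All results are analytical, and complete proofs are given in the Supplementary Material below.

We consider $M$ modes with occupations $n_m$, degeneracies $d_m$ and bounded intensity profiles $g_m(\mathbf r)\ge0$. Brackets denote integration over a bounded region of dye, with $\langle g_m\rangle=1$. The excited fraction of molecules is $f(\mathbf r)$, and mode $m$ sees the excitation $u_m=\langle g_mf\rangle$. The standard rate equations [3–5] are

$$
\begin{aligned}
\dot n_m&=-\kappa_mn_m+E_mu_m(n_m+1)-A_m(1-u_m)n_m,\\
\dot f&=P(1-f)-\Gamma f-\epsilon\sum_m d_mg_m\left[E_mf(n_m+1)-A_m(1-f)n_m\right].
\end{aligned}\tag{1}
$$

The rates $\kappa_m>0$, $E_m>0$, $A_m\ge0$ and $\Gamma>0$ describe cavity loss, emission, absorption and molecular decay. The pump $P(\mathbf r)\ge0$ is bounded, with $\langle g_mP\rangle>0$. The inverse molecular density $\epsilon$ sets the size, and the thermodynamic limit is $\epsilon\to0$ at fixed rates. With $s_m=d_mE_m$, the ratio of spontaneous emission into mode $m$ to molecular decay is at most

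$$\beta_m=\epsilon s_m\|g_m\|_\infty/\Gamma .$$

It is convenient to define

$$
\nu_m=\Big(1+\frac{A_m}{E_m}\Big)n_m,\quad w_m=\epsilon s_m(1+\nu_m),\quad c_m=\frac{\kappa_m+A_m}{E_m+A_m},\quad t_m=\frac{A_m}{\kappa_m+A_m}.
$$

Here $c_m$ is the threshold excitation and $t_m$ is the reabsorption probability, which equals $\gamma/(1+\gamma)$ for a thermalization coefficient $\gamma=A_m/\kappa_m$. With $\ell_m=\ln c_m$ and $\mu_m=\ln u_m$, the steady-state equations become exactly

$$
\nu_m=\frac1{e^{\ell_m-\mu_m}-1},\qquad (P+\Gamma)f+\sum_m w_mg_m\,(f-t_mu_m)=P. \tag{2}
$$

The first equation has the Bose form, with $\ell_m$ as a level and $\mu_m$ as a mode-dependent chemical potential. The second determines $\mu$ as a function of $w$ and $t$ and does not contain $\epsilon$.

A *sharp state* with condensed set $S$ solves the second equation with $w_m>0$, $u_m=c_m$ for $m\in S$, and $w_m=0$, $u_m\le c_m$ otherwise. These are the usual phases [5,7]. The empty set is the thermal phase, and $S=\{0\}$ is the Bose-Einstein condensate.

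**Result 1.** *Suppose that raising the pump power brings the $\epsilon=0$ cavity to a first threshold, which is not reached by all modes at once. Let the sampled pump powers have positive density on an interval where $\sup P/(P+\Gamma)<\min c_m$. Apply fuzzy c-means to the relative occupations, with any fixed fuzziness exponent and $2\le k\le k_{\max}$ clusters. Then the average membership entropy stays above a positive constant as $\epsilon\to0$, however the centroids are chosen.*

The reason is that relative occupations vary continuously inside a phase, so they cannot all approach finitely many centroids. The entropy may decrease with size, as found in Ref. [9], but it cannot reach zero. The rule of Ref. [2] also has an incorrect limit. On the thermal branch at $\epsilon=0$, one occupation diverges at a nondegenerate first threshold while the others stay finite, so the rule is already met on an interval below threshold.

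We therefore define memberships through the response of the system. Let

$$
h_{ml}=-\frac{\partial\mu_m}{\partial w_l}\Big|_t,\qquad v_m=w_m\nu_m,\qquad L_{ml}=h_{ml}v_l,
$$

so that $h$ measures gain competition. Consider an infinitesimal change of parameters that shifts $\mu_m-\ell_m$ by $b_m$ at fixed $\nu$, and write the response as $\xi_m=\epsilon s_m\,\delta\nu_m$.

In a sharp phase $S$, the condensed modes remain clamped and the others have no macroscopic response. We accordingly define the *sharp response* $\xi^S$ at the given operating point by

$$(h\xi^S)_m=b_m\quad(m\in S),\qquad \xi^S_m=0\quad(m\notin S).$$

Writing $L_S$ for a principal submatrix, with $\det L_\emptyset=1$, we assign to $S$ the weight

$$
\pi(S)=\frac{\det L_S}{\det(1+L)}. \tag{3}
$$

**Result 2.** *At any steady state with $\det(1+L)\ne0$, and for any $\epsilon$, the weights sum to one and*

$$\xi=\sum_S\pi(S)\,\xi^S \tag{4}$$

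*whenever the sharp responses exist. They are the only weights for which $\sum_{S\supseteq T}\pi(S)=\det K_T$ for all $T$, where $K=\partial\mu/\partial\ell$ at fixed $t$. The steady state is unique, all weights are nonnegative, and all sharp responses to a change of pump power exist in each of two regimes:*

*(a) no reabsorption, with arbitrary mode and pump profiles;*

*(b) uniform mode and pump profiles, with arbitrary reabsorption.*

In a sharp phase, $\det K_T$ is one if all modes in $T$ are condensed and zero otherwise. The weights thus extend gain clamping to finite size with no adjustable parameter. Mathematically, Eq. (3) is a determinantal law [14,15], and for positive definite $h$ Eq. (4) is the expectation formula of Ref. [16]. Our contribution at this step is the reduction of Eq. (1) to that form.

In regime (b), which is the model of Ref. [3], only the thermal and single-mode phases have nonzero weight:

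$$
\pi(\emptyset)=\frac{d\ln[u/(1-u)]}{d\ln P},\qquad \pi(\{m\})\propto(1-t_m)s_m\nu_m(1+\nu_m). \tag{5}
$$

Since $u=c_0\nu_0/(1+\nu_0)$, these weights can be read from a pump sweep when the rates are known.

When hole burning and reabsorption act together, weakly pumped dye behaves as a saturable absorber and some weights can be negative. In general we take as memberships, and as their unnormalized entropy,

$$
p(S)=\frac{|\pi(S)|}{\sum_T|\pi(T)|},\qquad \mathcal S=-\sum_Sp(S)\ln p(S).
$$

In regimes (a) and (b), $p=\pi$. Let $p_m=\sum_{S\ni m}p(S)$ be the probability that mode $m$ is condensed, and let $H$ denote the binary entropy.

**Result 3.** *In regimes (a) and (b), at any size and for any number of modes, a sweep of the loss $\kappa_m$ satisfies*

$$\int H(p_m)\,d\ell_m\le2\pi\sqrt{\beta_m}. \tag{6}$$

*The constant $2\pi$ cannot be lowered.*

Since $\mathcal S\le\sum_mH(p_m)$, this limits the total fuzziness even for a few photons.

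For the full model, we draw the losses from a continuous density with compact support in $(0,\infty)^M$ and let $\rho(\ell)$ be the resulting density of thresholds. An overline denotes the average over $\rho$, summed over all steady states if there are several. Let $\partial(S,k)$ be the phase boundary on which the set $S$ is condensed and a further mode $k$ is exactly at threshold. On it, define

$$\omega=s_k\,\frac{\det h_{S\cup k}}{\det h_S}.$$

The onset of mode $k$ is continuous if $\omega>0$ and bends backwards, as in hysteresis, if $\omega<0$.

**Result 4.** *For arbitrary profiles and reabsorption, $\overline{\mathcal S}\le C\sqrt\epsilon$ for all $\epsilon\le1$, and*

$$
\lim_{\epsilon\to0}\frac{\overline{\mathcal S}}{\sqrt\epsilon}=\sum_k\sum_{S\not\ni k}\int_{\partial(S,k)}C_{\operatorname{sgn}\omega}\sqrt{|\omega|}\;\rho\prod_{m\ne k}d\ell_m, \tag{7}
$$

*where $C_+=2\pi$, $C_-=8G-4\ln2$, and $G$ is Catalan's constant. Moreover, for almost every choice of losses, each steady state has $p(S)=1-O(\epsilon)$ for the condensed set $S$ of a sharp state.*

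The fuzziness therefore concentrates on the phase boundaries, with two universal constants. For the first threshold in regime (b), $\epsilon\omega\simeq\beta/(1+\gamma)$ when $P\ll\Gamma$, so thermalization sharpens the transition as a function of $\ell$.

Evaluating $p$ in general requires the matrix $h$. The phases can nevertheless be learned from occupations alone. Let $N_*$ be the largest total photon number in the data set, and define

$$
q_m=\frac{n_m^2}{n_m^2+N_*},\qquad q(S)=\prod_{m\in S}q_m\prod_{m\notin S}(1-q_m),\qquad \hat S=\{m:n_m^2>N_*\}. \tag{8}
$$

The label $\hat S$ is the rule of Ref. [2] with the photon number of each configuration replaced by one scale for the whole data set. This change gives it the correct limit.

**Result 5.** *Suppose that the data contain a configuration pumped above the first threshold by a fixed margin. Then, for the full model as $\epsilon\to0$:*

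*(i) The averages of the entropy of $q$ and of the relative entropy $D(p\|q)$ are $O(\sqrt\epsilon)$.*

*(ii) Every label $\hat S$ is a sharp phase of a cavity whose $\ell_m$ differ from the actual ones by $O(\sqrt\epsilon)$. The probability that it is not a sharp phase of the actual cavity is $O(\sqrt\epsilon)$.*

*(iii) Suppose that the sharp state is almost surely unique and that $k$ phases occur, each with probability at least $a$. For small $\epsilon$, the labels with frequency at least $a/2$ among $8a^{-2}\ln[(k+1)/\delta]$ or more independent samples are exactly these phases, with probability at least $1-\delta$.*

*These statements survive errors in the occupations by any bounded factor. If a fixed relative error is allowed, no rule based on occupations can guarantee a smaller order than $\sqrt\epsilon$ in (ii).*

The constants in the $O(\sqrt\epsilon)$ bounds are uniform when the pump power and the rates vary over compact ranges. By Markov's inequality, all but a fraction $\delta$ of cavities therefore have an error $O(\sqrt\epsilon/\delta)$ over a whole diagram of pump power and thermalization, such as that of Ref. [9].

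In summary, the fuzzy phases of a photonic condensate can be derived from its equations of motion. They decompose its response exactly, sharpen at a computable rate, and can be learned without labels or knowledge of the pump profile. The results concern steady states of the mean-occupation equations (1) with finitely many modes. They do not address photon-number correlations or dynamical stability, and outside regimes (a) and (b) the decomposition (4) can be signed. Natural next steps are to apply Eqs. (5) and (8) to measured spectra and to extend the construction to the full master equation.

## Supplementary Material

Throughout, $\epsilon\le1$. The symbol $C$ denotes constants independent of $\epsilon$, and a hat on a vector denotes the corresponding diagonal matrix.

### Steady states

Set

$$\theta_m=t_mc_m=\frac{A_m}{A_m+E_m},\quad x_m=\epsilon s_m\nu_m,\quad y_m=\ln\Big(1+\frac1{\nu_m}\Big),\quad D=P+\Gamma+\sum_mw_mg_m .$$

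The stationary photon equation is $c_mx_m=u_mw_m$, or $\ell_m=\mu_m+y_m$. The molecular equation is $Df=P+\sum_m\theta_mx_mg_m$. Substituting $\theta_mx_m=t_mu_mw_m$ gives Eq. (2). Note that $dy_m=-dx_m/v_m$.

Fix $w\ge0$ and $t\in[0,1]^M$. The positive map $f\mapsto D^{-1}\sum_mt_mw_mg_m\langle g_mf\rangle$ has supremum norm at most $1-\Gamma/\|D\|_\infty$. The second equation in (2) therefore has a unique solution, smooth in $(w,t)$. Comparison with a constant gives

$$P/D\le f\le\sup P/(P+\Gamma). \tag{S1}$$

Integrating the same equation gives

$$\sum_m(1-t_m)w_mu_m\le\langle P\rangle. \tag{S2}$$

By (S2), the continuous map $w_m\mapsto\epsilon s_m+w_mu_m/c_m$ has bounded range. Brouwer's theorem gives a fixed point, which is a steady state.

At any steady state, (S2) implies $x_m\le(A_m+E_m)\langle P\rangle/\kappa_m$. Then (S1) bounds $u_m$ away from zero. Hence $x$, $y$ and $h$ are bounded, uniformly in $\epsilon$ and on the support of $\rho$.

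Steady states can also be parametrized explicitly by $x\in(0,\infty)^M$:

$$
\ell=U(x,\epsilon)+y,\qquad U_m=\ln\Big\langle g_m\,\frac{P+\sum_l\theta_lx_lg_l}{P+\Gamma+\sum_l(x_l+\epsilon s_l)g_l}\Big\rangle . \tag{S3}
$$

The function $U$ is real analytic near $x\ge0$, $\epsilon\ge0$. Sharp states are the solutions of $\ell=U(x,0)+y$ with $x,y\ge0$ and $x_my_m=0$.

Let $J=-\partial U/\partial x$, $B_{ml}=\langle g_mg_l/D\rangle$ and $F_{ml}=\langle g_mg_lf/D\rangle$. Differentiating (S3) and Eq. (2) gives

$$
J=\hat u^{-1}(F-B\hat\theta),\qquad Qh=\hat u^{-1}(F-B\hat t\hat u),\qquad Q=\hat u^{-1}(1-B\hat t\hat w)\hat u. \tag{S4}
$$

The matrix $B\hat t\hat w$ has nonnegative entries and row sums below one. Its spectrum is that of a positive semidefinite matrix. Thus $\Delta=\det Q$ lies in $(0,1]$. Using $t_mu_m(1+1/\nu_m)=\theta_m$ in (S4), we obtain

$$-\partial\ell/\partial x=J+\hat v^{-1}=Q\,(h+\hat v^{-1}). \tag{S5}$$

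Now take a sharp state and a set $T$ that contains the support of $x$ and on which $y=0$. The columns of $J$ and $Qh$ indexed by $T$ coincide. The columns of $Q$ outside $T$ are those of the identity. Therefore

$$\det J_T=\Delta\det h_T. \tag{S6}$$

### Fuzzy clustering

We prove Result 1. Write $P=\lambda P_0$ and choose a compact interval $I$ of positive pump powers inside the interval of the hypothesis. By (S1), every steady state on $I$ has bounded $\nu$, so $w=O(\epsilon)$. Uniformly on $I$,

$$
\nu_m\to\frac{u_m^0}{c_m-u_m^0},\qquad u^0_m=\Big\langle \frac{g_m\lambda P_0}{\lambda P_0+\Gamma}\Big\rangle .
$$

These limits are analytic in $\lambda$ below the first threshold. There, one of them diverges and another does not, so their ratio is nonconstant. It consequently takes each value only finitely often on $I$, and the limiting distribution of relative occupations on $I$ has no atoms.

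By compactness, there is $\delta>0$ such that any $k_{\max}$ balls of radius $2\delta$ contain at most half of this distribution. For small $\epsilon$, at least half of the weight of $I$ then lies at distance at least $\delta$ from every centroid.

Fuzzy c-means assigns memberships proportional to $r_i^{-\chi}$, where $r_i$ is the distance to centroid $i$ and $\chi>0$ is fixed by the fuzziness exponent [10]. The centroids are weighted means of the data and lie in the simplex, so $r_i\le\sqrt2$. At the points just described, every membership is at least $(\delta/\sqrt2)^\chi/k_{\max}$. The entropy is at least $-\ln p_{\max}\ge1-p_{\max}$, so it obeys the same lower bound. ∎

### Mixture of sharp phases

We prove Result 2. Linearizing $\ell=\mu+y$ gives $(h+\hat v^{-1})\xi=b$. Expansion in the diagonal entries gives

$$
\det(h+\hat v^{-1})=\sum_Sa_S,\qquad a_S=\det h_S\prod_{m\notin S}v_m^{-1},\qquad \pi(S)=\frac{a_S}{\sum_Ta_T}. \tag{S7}
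$$

Let $h^{(m)}$ be $h$ with column $m$ replaced by $b$. Cramer's rule and the same expansion give

$$\xi_m\sum_Ta_T=\sum_{S\ni m}\det h^{(m)}_S\prod_{l\notin S}v_l^{-1}.$$

Since $b_S=h_S\xi^S_S$, multilinearity gives $\det h_S^{(m)}=\xi^S_m\det h_S$, even when $h_S$ is singular. This proves Eq. (4).

At fixed $t$ we have $\delta\mu=L\,\delta y=L(\delta\ell-\delta\mu)$, so $K=(1+L)^{-1}L$. For any vector $z$,

$$\sum_S\pi(S)\prod_{m\in S}(1+z_m)=\frac{\det(1+L+L\hat z)}{\det(1+L)}=\det(1+K\hat z).$$

Comparing coefficients gives $\sum_{S\supseteq T}\pi(S)=\det K_T$. Inclusion–exclusion gives uniqueness.

*Regime (a).* Here $t=0$ and $h=\hat u^{-1}F$. Since $F$ is a Gram matrix, all principal minors of $h$ are nonnegative. Steady states are the critical points of the strictly convex function

$$-\langle P\ln D\rangle+\sum_mc_m(w_m-\epsilon s_m\ln w_m),$$

so there is only one.

A change of pump power gives $u_mb_m=\langle g_mf(1-f)\rangle\,\delta\ln\lambda$. If $z\in\ker F_S$, then $\sum_{m\in S}z_mg_m$ vanishes almost everywhere on $\{f>0\}$. The vector $(\hat ub)_S$ is thus orthogonal to $\ker F_S$, and $\xi^S$ exists.

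*Regime (b).* Choose the unit of area so that $g_m=1$. Then

$$u=P/Z,\qquad Z=P+\Gamma+\sum_l(1-t_l)w_l,\qquad h_{ml}=(1-t_l)/Z.$$

Thus $h$ has rank one and positive entries, and its principal minors are nonnegative. By the Bose form, $uZ$ increases strictly with $u$ on $(0,\min c_m)$, which proves uniqueness.

A change of pump gives $b_m=(1-u)\,\delta\ln P$ for every $m$. This lies in the range of each $h_S$, so the sharp responses exist. Finally, $\delta y=-\delta\mu$ gives $\delta\mu_m=b_m/(1+\operatorname{tr}L)=\pi(\emptyset)b_m$, which yields Eq. (5). ∎

### Fuzziness at finite size

We prove Result 3. Let $r=p_m/(1-p_m)$. In regime (a), Fischer's inequality $\det F_{S\cup m}\le F_{mm}\det F_S$ gives $r\le L_{mm}$. In regime (b), the same bound follows because $L$ has rank one. In both regimes $h_{mm}\le\|g_m\|_\infty/\Gamma$, so

$$r\le\beta_m\nu_m(1+\nu_m). \tag{S8}$$

Now vary $\kappa_m$. In regime (a), $dy_m/d\ell_m=1-K_{mm}=1-p_m$. In regime (b), $t_m$ also changes, by $-t_m\,d\ell_m$, and

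$$dy_m/d\ell_m=1-p_m+\pi(\emptyset)\,t_mw_m/Z.$$

In either case $dy_m/d\ell_m\ge1-p_m>0$.

We have $H(p_m)/(1-p_m)=\sigma(r)$, where $\sigma(r)=(1+r)\ln(1+r)-r\ln r$. The function $\sigma$ increases and $\sigma(r)/r$ decreases. Changing variables to $\nu=\nu_m$ and using (S8),

$$
\int H(p_m)\,d\ell_m\le\int_0^\infty\frac{\sigma(\beta_m\nu(1+\nu))}{\nu(1+\nu)}\,d\nu\le\int_0^\infty\frac{\sigma(\beta_m\nu^2)}{\nu^2}\,d\nu .
$$

The last integral is $\sqrt{\beta_m}$ times

$$
\int_0^\infty\frac{\sigma(z^2)}{z^2}\,dz=\int_0^\infty\Big[\frac{\ln(1+z^2)}{z^2}+\ln(1+z^{-2})\Big]dz=\pi+\pi. \tag{S9}
$$

For optimality, take one uniform mode with $A=0$, so that $\omega=s/(P+\Gamma)$. Apply Eq. (7), proved below, with $\rho$ maximal at threshold. It shows that the left side of Eq. (6) is at least $(2\pi-o(1))\sqrt{\beta\Gamma/(P+\Gamma)}$ as $\epsilon\to0$. Now let $P/\Gamma\to0$. ∎

### Fuzziness in the thermodynamic limit

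We prove Result 4. The idea is to integrate over occupations instead of losses, because the Jacobian then cancels the denominator in Eq. (3).

*Change of variables.* By Sard's theorem, almost every $\ell$ has only steady states with $\det(1+L)\neq0$. Let $\eta=|\sum_Ta_T|/\sum_T|a_T|\le1$. For any nonnegative function $X$ of the state, the area formula applied to (S3), together with (S5) and (S7), gives

$$
\overline{X\,p(S)}=\int X\rho\,\Delta\,\eta\,|\det h_S|\;dx_S\,dy_{S^c}. \tag{S10}
$$

The area formula counts all steady states, so no uniqueness is needed. The integrand is supported in a box independent of $\epsilon$.

*Upper bound.* Put $z_k=\sqrt\epsilon\,\nu_k$, and define

$$\phi_{S,k}=\begin{cases}\ln(1+z_k^{-2}),&k\in S,\\ \ln(1+z_k^2),&k\notin S.\end{cases}$$

The numbers $\exp(-\sum_k\phi_{S,k})$ form a probability distribution over $S$. Gibbs' inequality gives

$$\mathcal S\le\mathcal C:=\sum_{S,k}p(S)\,\phi_{S,k}.$$

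Write $\mathcal S=X\mathcal C$ with $0\le X\le1$. For $k\notin S$, pair the terms $(S,k)$ and $(S\cup k,k)$, and let $R$ be the set of remaining modes. With $z=z_k$,

$$dx_k=\sqrt\epsilon\,s_k\,dz,\qquad |dy_k|=\frac{\sqrt\epsilon\,dz}{z(z+\sqrt\epsilon)} .$$

Equation (S10) then gives the exact formula

$$
\frac{\overline{\mathcal S}}{\sqrt\epsilon}=\sum_k\sum_{S\not\ni k}\int\rho\,\Delta\,X\eta\,\Psi\;dz\,dx_S\,dy_R, \tag{S11}
$$

where

$$\Psi=|\det h_S|\frac{\ln(1+z^2)}{z(z+\sqrt\epsilon)}+s_k|\det h_{S\cup k}|\ln(1+z^{-2}).$$

The integrand is bounded by a constant times the integrand of (S9), and $(x_S,y_R)$ lies in a fixed box. This proves $\overline{\mathcal S}\le C\sqrt\epsilon$. Taking $X=1$ also proves $\overline{\mathcal C}\le C\sqrt\epsilon$.

*Limit.* Fix positive $z$, $x_S$ and $y_R$, and let $\epsilon\to0$. The state tends to a point of $\partial(S,k)$. Also $v_m^{-1}=O(\epsilon)$ on $S$, $v_m=O(\epsilon)$ on $R$, and $v_k\to s_kz^2$.

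If $\rho$ vanishes at the limit point, so does the limiting integrand. Otherwise let $\alpha$ and $\alpha'$ be the limits of $\det h_S$ and $s_k\det h_{S\cup k}$. If both vanish, then $\Psi\to0$.

If at least one is nonzero, every membership other than $p(S)$ and $p(S\cup k)$ is $O(\epsilon)$, while all $\phi$ are $O(\ln\epsilon^{-1})$. With $W=|\alpha|+|\alpha'|z^2$, it follows that

$$
\mathcal S\to H\Big(\frac{|\alpha'|z^2}{W}\Big),\qquad \frac{\Psi}{\mathcal C}\to\frac{W}{z^2},\qquad \eta\to\frac{|\alpha+\alpha'z^2|}{W}.
$$

Thus $X\eta\Psi\to H(|\alpha'|z^2/W)\,|\alpha+\alpha'z^2|/z^2$. This vanishes if $\alpha\alpha'=0$. Otherwise, rescaling $z$ shows that its integral is $C_\pm\sqrt{|\alpha\alpha'|}$, with the sign of $\alpha\alpha'$ and

$$C_\pm=\int_0^\infty H\Big(\frac{\zeta^2}{1+\zeta^2}\Big)\,|1\pm\zeta^{-2}|\,d\zeta .$$

Equation (S9) gives $C_+=2\pi$. For $C_-$, use the symmetry $\zeta\to1/\zeta$ and integrate by parts with $dH/d\zeta=-4\zeta\ln\zeta/(1+\zeta^2)^2$:

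$$
C_-=2\int_1^\infty H\,d(\zeta+\zeta^{-1})=-4\ln2+8\int_1^\infty\frac{\ln\zeta}{1+\zeta^2}\,d\zeta=8G-4\ln2 .
$$

Dominated convergence shows that each term of (S11) tends to

$$\int\rho\,\Delta\,C_\pm\sqrt{|\alpha\alpha'|}\;dx_S\,dy_R .$$

On $\partial(S,k)$, Eq. (S6) gives $\prod_{m\ne k}d\ell_m=\Delta|\alpha|\,dx_S\,dy_R$. Since $\omega=\alpha'/\alpha$, this is Eq. (7), with boundary points counted with multiplicity.

The same identity identifies the sign. Along the emerging branch, with the other thresholds fixed,

$$d\ell_k/dx_k=-\det J_{S\cup k}/\det J_S=-\omega/s_k .$$

For $\omega>0$ the new condensate grows as its threshold is lowered, and for $\omega<0$ the branch bends backwards.

*Pointwise convergence.* By Sard's theorem, a null set of $\ell$ contains all sharp states with $\det J_S=0$. Those with $x_m=y_m=0$ for some $m$ lie in images of $(M-1)$-dimensional sets, which are also null. Fix $\ell$ outside these sets.

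Since $x_my_m\le\epsilon s_m$, every sequence of steady states with $\epsilon\to0$ has a subsequence converging to a sharp state, with some condensed set $S$. Along it, $v_m^{-1}=O(\epsilon)$ on $S$ and $v_m=O(\epsilon)$ off $S$. By (S6), $\det h_S$ has a nonzero limit. Hence $1-p(S)=O(\epsilon)$ along the subsequence. As the sequence was arbitrary, the bound holds for all steady states. ∎

### Learning the phases

We prove Result 5. The bound on $x$ gives $N_*\le C/\epsilon$. For a configuration above the first threshold by a fixed margin, some mode has $U_m(0,0)\ge\ell_m+\delta$, whereas $U_m(x,\epsilon)<\ell_m$. Since $U$ is Lipschitz, $|x|$ is bounded below for small $\epsilon$, and $N_*\ge1/(C\epsilon)$.

It follows that $n_m/\sqrt{N_*}$ and $z_m$ agree up to a bounded factor. We use nothing else about the data, so errors by bounded factors are allowed.

*(i)* The inequality $\ln(1+Cz)\le C\ln(1+z)$ for $C\ge1$ gives

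$$D(p\|q)\le-\sum_Sp(S)\ln q(S)\le C\,\mathcal C,$$

whose average is $O(\sqrt\epsilon)$. The entropy of $q$ is $\sum_kH(q_k)$, and $H(q_k)\le C\min(z_k^{3/2},z_k^{-3/2})$. Summing (S10) over $S$ and changing variables as in (S11) gives

$$\overline{H(q_k)}\le C\sqrt\epsilon\int_0^\infty\min(z^{3/2},z^{-3/2})(1+z^{-2})\,dz=O(\sqrt\epsilon).$$

*(ii)* For $m\in\hat S$ we have $y_m\le1/\nu_m=O(\sqrt\epsilon)$. For $m\notin\hat S$ we have $x_m=O(\sqrt\epsilon)$. Set these small coordinates to zero, obtaining $(x^0,y^0)$. This is a sharp state with condensed set $\hat S$ at $\ell^0=U(x^0,0)+y^0$, and $|\ell-\ell^0|\le C\sqrt\epsilon$.

Let $\Omega_S$ be the set of thresholds of sharp states with condensed set $S$ and $(x,y)$ in our fixed box. A wrong label requires $\ell$ to lie outside some $\Omega_S$ but within $C\sqrt\epsilon$ of it. Each $\Omega_S$ is bounded and subanalytic, being an analytic image of a box.

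We use Gabrielov's theorem [17]: the fibers of a bounded subanalytic family have a uniformly bounded number of connected components. Thicken $\Omega_S$ by $[-\delta,\delta]$ along one coordinate at a time. At each step, a line parallel to that coordinate meets the current set in a bounded number of intervals, so the added volume is $O(\delta)$. This bound is uniform in $\delta\le1$ and in the pump power and rates, which can be included as parameters of the family. Taking $\delta=C\sqrt\epsilon$ and using that $\rho$ is bounded proves (ii).

*(iii)* The exceptional set in (ii) does not depend on the data. For small $\epsilon$ its probability is at most $a/4$. By Hoeffding's inequality, its frequency among $N$ samples is below $a/2$, except with probability $e^{-Na^2/8}$.

Correctly labeled samples of any given phase have probability at least $3a/4$. Their frequency is at least $a/2$, with the same exceptional probability. A union bound over these $k+1$ events proves (iii).

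*Optimality.* For one uniform mode with $A=0$,

$$-\frac{d\ell}{d\ln n}=\frac{\epsilon s\,n}{P+\Gamma+\epsilon s(1+n)}+\frac1{1+n}\ge\frac{\sqrt\epsilon}{C}.$$

The first term gives the bound when $n\ge\epsilon^{-1/2}$, and the second gives it otherwise.

Allow an error $\tau$ in $\ln n$. All cavities whose $\ell$ lies within $\tau\sqrt\epsilon/C$ of the sharp threshold can then return the same reading. Half of this interval is thermal and half is condensed. If $\rho$ is positive at threshold, any rule based on that reading fails with probability at least of order $\tau\sqrt\epsilon$. ∎
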